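\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cof}{cof}
\newcommand{\gch}{\mathrm{GCH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pw}{\mathcal{P}}
\def\br{\blacktriangleright}

\begin{document}
\baselineskip=16pt

\title[Almost strong compactness and Cohen forcing]{Almost strong compactness and reduced powers of Cohen forcing}
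\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
You and Yuan proved that the least almost strongly compact cardinal need not be strongly compact. They did so by controlling the least $\delta$-strongly compact cardinal for many $\delta$ at once, using Gitik's forcing for a Suslin tree with an ascent path. We give a simpler proof of their theorem. The tree forcing is replaced by the $\delta$-th power of Cohen forcing modulo bounded sets, and the model is obtained by a single Laver-style iteration over an arbitrary ground model.
\end{abstract}
\maketitle

\section{introduction}

Bagaria and Magidor \cite{BM14a,BM14b} weakened strong compactness by asking for fine ultrafilters on the sets $\Pw_\kappa(\theta)$ that are only $\delta$-complete. If these exist, $\kappa$ is called $\delta$-strongly compact. If they exist for all $\delta<\kappa$, it is called almost strongly compact.

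The least $\delta$-strongly compact cardinal can be singular, by work of Bagaria and Magidor. It can also be inaccessible without being measurable, by work of Gitik \cite{Git20}. Almost strong compactness leaves less room. Goldberg \cite{Gol20} showed that, under the Singular Cardinal Hypothesis, the least almost strongly compact cardinal is either strongly compact or of countable cofinality. This was a partial answer to the first of the following questions, both of which are recorded in \cite{YY23}.

\begin{question}[Boney, Brooke-Taylor]\label{q1}
Must the first almost strongly compact cardinal be strongly compact?
\end{question}

\begin{question}[Bagaria, Magidor]\label{q2}
Can several cardinals $\kappa$, or a proper class of them, each be the least exactly $\delta_\kappa$-strongly compact cardinal for some $\delta_\kappa<\kappa$?
\end{question}

You and Yuan answered Question \ref{q2} positively in \cite[Theorem 4.1]{YY23}, and deduced a negative answer to Question \ref{q1} in \cite[Theorem 4.4]{YY23}. We reprove these results in full as Theorems \ref{main} and \ref{least}.

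Their proof rests on Gitik's forcing, which descends from \cite{Kun78} and adds a $\kappa$-Suslin tree with a $\delta$-ascent path. One has to know that the generic tree is Suslin, that the forcing which threads the path is $\kappa$-c.c., and that the two forcings compose to Cohen forcing. A composite of two ultrapower maps is then lifted through an iteration guided by strong cardinals. Finally, a product of such iterations is forced over a model prepared by a method of Apter.

We force instead with $\delta$-sequences of Cohen conditions, ordered by extension on a final segment of $\delta$. The main observation, Lemma \ref{kill}, is that this forcing already destroys all $\delta^+$-complete uniform ultrafilters on $\kappa$. Changing one coordinate of a condition does not change what it forces, so we can diagonalize against any ultrafilter limit of the generic. No tree or chain condition is involved. We insert this one forcing at the idle stages of Laver's preparation \cite{Lav78} and at the supercompact cardinals themselves. This removes the strong cardinals, the product and the assumptions on the ground model.

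Two ingredients besides Laver's argument are borrowed. To preserve $\delta$-strong compactness we average ultrafilters taken from a decreasing sequence of generic extensions. This is the method of Rinot, You and Yuan \cite[Theorem 3.6 and Corollary 3.10]{RYY24}, who abstracted it from arguments such as those of Sheard \cite{She83} and Gitik. Our forcing is a direct limit in their sense, and Proposition \ref{keep} is an instance of their result, which we prove directly. The idea of interleaving Laver's preparation with forcings that destroy compactness, for a class of cardinals, appears in Apter's paper \cite{Apt98}.

The paper \cite{YY23} also states two variants, Theorems 4.6 and 4.7, in which the intervals $[\delta_\kappa,\kappa]$ may overlap. Neither question needs them. We prove the overlapping version only when the overlaps are finite (Theorem \ref{overlap}). Proposition \ref{obstruction} shows that the construction in \cite{YY23} also needs a restriction in this case.

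\subsection*{The structure of the paper}
Section \ref{sec2} lists the standard facts we use and defines the forcing. Section \ref{sec3} determines its effect on one cardinal. The iteration is carried out in Section \ref{sec4}, and Section \ref{sec5} concerns infinite overlaps.

\section{preliminaries}\label{sec2}

\subsection{Large cardinals}

\begin{definition}[\cite{BM14a,BM14b,YY23}]
Let $\delta\leq\kappa$ be uncountable cardinals.
\begin{enumerate}
\item $\kappa$ is \emph{$\delta$-strongly compact} if $\Pw_\kappa(\theta)$ carries a $\delta$-complete fine ultrafilter for every $\theta\geq\kappa$.
\item $\kappa$ is \emph{exactly $\delta$-strongly compact} if, in addition, it is not $\delta^+$-strongly compact.
\item $\kappa>\omega_1$ is \emph{almost strongly compact} if (1) holds for all uncountable $\delta<\kappa$.
\end{enumerate}
\end{definition}

Taking ultrapowers and derived ultrafilters shows that (1) agrees with the definition by embeddings used in \cite{YY23}. If $\kappa$ is $\delta$-strongly compact, then so is every larger cardinal. Moreover, every regular $\lambda\geq\kappa$ then carries a $\delta$-complete uniform ultrafilter, namely the image of a fine one under $x\mapsto\sup x$. Recall also that the completeness of a nonprincipal countably complete ultrafilter is a measurable cardinal.

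\begin{fact}\label{classical}
\leavevmode
\begin{enumerate}
\item \textup{(Laver \cite{Lav78})} Every supercompact $\kappa$ has a \emph{Laver function} $\ell:\kappa\to V_\kappa$. That is, for every set $x$ and cardinal $\mu$ there is $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\mu$, ${}^\mu M\subseteq M$ and $j(\ell)(\kappa)=x$.
\item \textup{(Levy--Solovay, see \cite[Chapter 21]{Jec03})} Forcing of size less than $\kappa$ does not change whether $\kappa$ is measurable, or whether it is strongly compact.
\item \textup{(Menas \cite{Men74})} A measurable limit of strongly compact cardinals is strongly compact.
\end{enumerate}
\end{fact}

\subsection{Forcing and large cardinals}

Our forcings are preorders. A forcing is \emph{${<}\nu$-directed closed} if its directed subsets of size less than $\nu$ have lower bounds. It is \emph{${<}\nu$-strategically closed} if, for each $\tau<\nu$, the player who moves at even and limit stages can keep a descending play going for $\tau$ moves. The first property implies the second, and the second implies that no sequences of ordinals of length less than $\nu$ are added.

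\begin{fact}[see {\cite[Section 7]{Cum10}}]\label{easton}
Consider an Easton support iteration $\langle\PP_\beta,\dot\QQ_\beta\rangle$ and an inaccessible cardinal $\alpha$.
\begin{enumerate}
\item Suppose that $\beta<\alpha$, $|\PP_\beta|<\alpha$, and the stages in $[\beta,\alpha)$ are trivial. Let $\nu\leq\alpha$ be regular in $V[G_\beta]$. If all iterands from $\alpha$ on are forced to be ${<}\nu$-directed closed, then so is every quotient $\PP_\gamma/G_\beta$. The same holds for ${<}\nu$-strategic closure.
\item If $\alpha$ is Mahlo and $|\PP_\beta|<\alpha$ for all $\beta<\alpha$, then $\PP_\alpha$ is $\alpha$-Knaster, so $\PP_\alpha\times\PP_\alpha$ is $\alpha$-c.c.
\end{enumerate}
\end{fact}

The next lemma is folklore. It serves only to show that we create no strongly compact cardinals.

\begin{lemma}\label{down}
If $\PP\times\PP$ is $\theta$-c.c.\ and $\theta$ is measurable in some extension by $\PP$, then $\theta$ is measurable in $V$.
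\end{lemma}

\begin{proof}
Let $p$ force that $\dot U$ is a measure on $\theta$. It suffices to find $q\leq p$ deciding ``$X\in\dot U$'' for all $X\subseteq\theta$ in $V$. Suppose there is none. We choose $q_i$ and $X_i$ by recursion on $i<\theta$. By $\theta$-completeness, $p$ forces that some ordinal lies in exactly those $X_k$, $k<i$, that belong to $\dot U$. Let $q_i\leq p$ decide such an ordinal. Then choose $X_i$ and $q_i^0,q_i^1\leq q_i$ deciding ``$X_i\in\dot U$'' in opposite ways. For $k<i$, the condition $q_i$ decides ``$X_k\in\dot U$'', so it is incompatible with $q_k^0$ or with $q_k^1$. Hence the pairs $\langle q_i^0,q_i^1\rangle$ form an antichain of size $\theta$, a contradiction.
\end{proof}

\subsection{The reduced power of Cohen forcing}

\begin{definition}
Let $\delta<\lambda$ be infinite regular cardinals. A \emph{condition} is a function $p:\delta\to{}^{<\lambda}2$. For $\xi<\delta$, put
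\[
q\leq_\xi p\iff q(\zeta)\supseteq p(\zeta)\text{ for all }\zeta\in[\xi,\delta),
\]
and put $q\leq_\delta p$ if $q\leq_\xi p$ for some $\xi<\delta$. We write $\CC_\xi$ for the set of conditions ordered by $\leq_\xi$, where $\xi<\delta$, and $\RR(\lambda,\delta)$ for the same set ordered by $\leq_\delta$.
\end{definition}

If $q\leq_\rho p$ with $\rho<\delta$, we may overwrite $q\restriction\rho$ with $p\restriction\rho$. Thus, for every $\xi\leq\delta$,
\begin{equation}\label{patch}\tag{$*$}
\text{if }q\leq_\xi p\text{, then some }q'\leq_0p\text{ is }{\leq_\xi}\text{-equivalent to }q.
\end{equation}

\begin{lemma}\label{closure}
Each $\CC_\xi$ is ${<}\lambda$-directed closed. The forcing $\RR(\lambda,\delta)$ is ${<}\delta$-directed closed and ${<}\lambda$-strategically closed, and it preserves $\gch$.
\end{lemma}

\begin{proof}
In $\CC_\xi$, take unions on the coordinates in $[\xi,\delta)$. A $\leq_\delta$-directed set of size less than $\delta$ is $\leq_\xi$-directed for some $\xi<\delta$, so it has a lower bound. In the game, Even uses \eqref{patch} to keep her own moves $\leq_0$-decreasing, and plays their coordinatewise union at limits. Under $\gch$ the forcing has size $\lambda$ and adds no bounded subsets of $\lambda$, so $\gch$ is preserved.
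\end{proof}

\section{the proofs for one cardinal}\label{sec3}

We first show that $\RR(\lambda,\delta)$ destroys the $\delta^+$-strong compactness of all cardinals up to $\lambda$.

\begin{lemma}\label{kill}
If $G\subseteq\RR(\lambda,\delta)$ is generic, then in $V[G]$ there is no $\delta^+$-complete uniform ultrafilter on $\lambda$.
\end{lemma}

\begin{proof}
We claim that for every $b:\delta\to{}^\lambda2$ in $V[G]$ there is $p\in G$ such that
\begin{equation}\label{diag}\tag{$**$}
p(\xi)\nsubseteq b(\xi)\quad\text{for all }\xi<\delta.
\end{equation}
Given a name $\dot b$ and a condition $p_0$, we build a $\leq_0$-decreasing sequence $\langle p_\xi\mid\xi\leq\delta\rangle$, taking unions at limits. At step $\xi<\delta$, let $\beta$ be the length of $p_\xi(\xi)$. By \eqref{patch}, some $q\leq_0p_\xi$ forces $\dot b(\xi)(\beta)=e$ for some $e<2$. Obtain $p_{\xi+1}$ from $q$ by replacing its $\xi$-th entry with $p_\xi(\xi)^\frown\langle1-e\rangle$. This condition is equivalent to $q$ in $\RR(\lambda,\delta)$, so it forces $p_{\xi+1}(\xi)\nsubseteq\dot b(\xi)$. Hence $p_\delta$ forces \eqref{diag} for $p=p_\delta$, and the claim follows by density.

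Now suppose that $U\in V[G]$ is a $\delta^+$-complete uniform ultrafilter on $\lambda$. For $\alpha<\lambda$, choose $r_\alpha\in G$ whose entries all have length at least $\alpha$. Let $b(\xi)(\beta)$ be the value taken by $r_\alpha(\xi)(\beta)$ for $U$-almost all $\alpha$, and let $p\in G$ satisfy \eqref{diag}. Each $r_\alpha$ is compatible with $p$, so $r_\alpha(\xi)$ and $p(\xi)$ are comparable for some $\xi<\delta$. By $\delta^+$-completeness, one $\xi$ works for $U$-almost all $\alpha$. Then $p(\xi)\subseteq b(\xi)$, a contradiction.
\end{proof}

For the rest of this section, let $\delta<\kappa\leq\lambda$ be regular, let $\RR=\RR(\lambda,\delta)$, and let $\dot\QQ$ be an $\RR$-name for a ${<}\kappa$-directed closed forcing. For $\xi\leq\delta$, let $\Sb_\xi$ be the underlying set of $\RR*\dot\QQ$ with the order
\[
\langle p',\dot q'\rangle\leq_\xi\langle p,\dot q\rangle\iff p'\leq_\xi p\text{ and }p'\Vdash_\RR\dot q'\leq\dot q.
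\]
Thus $\Sb_\delta=\RR*\dot\QQ$. Applying \eqref{patch} to first coordinates shows that \eqref{patch} holds for these orders too. So the identity is a projection from $\Sb_\xi$ to $\Sb_\zeta$ whenever $\xi\leq\zeta\leq\delta$, just as it is from $\CC_\xi$ to $\RR$. For $\xi<\delta$, the forcing $\Sb_\xi$ is $\CC_\xi*\dot\QQ$, with $\dot\QQ$ interpreted by the induced $\RR$-generic filter.

\begin{lemma}\label{twostep}
Let $\xi<\delta$.
\begin{enumerate}
\item $\Sb_\xi$ is ${<}\kappa$-directed closed.
\item An extension by $\Sb_\xi$ arises from the induced extension by $\Sb_\delta$ through a forcing of size at most $\lambda^{<\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a directed set of size less than $\kappa$, let $p$ be a $\leq_\xi$-lower bound of its first coordinates. Then $p$ forces in $\RR$ that the second coordinates form a directed set. Pair $p$ with a name for a lower bound.

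(2) Let $g*H$ be generic for $\CC_\xi*\dot\QQ$, and let $G\subseteq\RR$ be induced by $g$. The forcings $\CC_\xi/G$ and $\dot\QQ^G$ both belong to $V[G]$. By the product lemma, $g$ is $\CC_\xi/G$-generic over $V[G][H]$.
\end{proof}

The following is the averaging argument of \cite{RYY24}. Theorem \ref{main} uses only the case $\lambda=\kappa$ and $\delta'=\delta$.

\begin{proposition}\label{keep}
Suppose that $\delta$ is measurable and $\delta'\leq\delta$ is an uncountable cardinal. If every $\Sb_\xi$ with $\xi<\delta$ forces that $\kappa$ is $\delta'$-strongly compact, then so does $\RR*\dot\QQ$.
\end{proposition}

\begin{proof}
Fix $\theta\geq\kappa$ and a measure $W$ on $\delta$. For each $\xi<\delta$, fix an $\Sb_\xi$-name $\dot U_\xi$ for a $\delta'$-complete fine ultrafilter on $\Pw_\kappa(\theta)$. Let $K_0$ be $\Sb_0$-generic, and for $\xi\leq\delta$ let $K_\xi$ be its upward closure under $\leq_\xi$. Then $K_\xi$ is $\Sb_\xi$-generic, $V[K_\delta]\subseteq V[K_\xi]\subseteq V[K_0]$, and $K_\delta$ is the increasing union of the $K_\xi$ with $\xi<\delta$. Since $K_0$ may contain any given condition, it suffices to find a $\delta'$-complete fine ultrafilter on $\Pw_\kappa(\theta)$ in $V[K_\delta]$.

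By Lemma \ref{twostep}(1), all these models have the same $\Pw_\kappa(\theta)$, and $W$ is a measure in each of them. For $X\subseteq\Pw_\kappa(\theta)$ in $V[K_\delta]$, let
\[
a(X)=\{\xi<\delta\mid X\in\dot U_\xi^{K_\xi}\},
\]
and let $U=\{X\mid a(X)\in W\}$. Then $U$ is a fine ultrafilter on the subsets of $\Pw_\kappa(\theta)$ in $V[K_\delta]$. It is $\delta'$-complete for sequences in that model, because $W$ and each $\dot U_\xi^{K_\xi}$ are. It remains to see that $U\in V[K_\delta]$.

For a condition $s$ and a nice $\Sb_\delta$-name $\dot X$ for a subset of $\Pw_\kappa(\theta)$, define in $V$
\[
a(s,\dot X)=\{\xi<\delta\mid s\Vdash_{\Sb_\xi}\dot X\in\dot U_\xi\},
\]
where $\dot X$ is interpreted by the induced $\Sb_\delta$-generic filter. Let $X=\dot X^{K_\delta}$. Any $s\in K_\delta$ lies in $K_\xi$ for all large $\xi<\delta$, so $a(s,\dot X)\setminus a(X)$ is bounded in $\delta$. On the other hand, for each $\xi<\delta$ the conditions that decide ``$\dot X\in\dot U_\xi$'' in $\Sb_\xi$ form a dense open subset of $\Sb_0$, by \eqref{patch}. As $\Sb_0$ is ${<}\kappa$-closed, some $s\in K_0$ lies in all $\delta$ of these sets, and then $a(s,\dot X)=a(X)$. Therefore
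\[
U=\{\dot X^{K_\delta}\mid a(s,\dot X)\in W\text{ for some }s\in K_\delta\}\in V[K_\delta].\qedhere
\]
\end{proof}

\section{main theorems}\label{sec4}

When dealing with a proper class of cardinals we assume global choice, which can be forced without adding sets. The ground model of \cite[Theorem 4.1]{YY23} satisfies $\gch$, so that theorem is a special case of the following one.

\begin{theorem}\label{main}
Let $\A$ be a class of supercompact cardinals. For each $\kappa\in\A$, let $\delta_\kappa$ be a measurable cardinal with $\sup(\A\cap\kappa)<\delta_\kappa<\kappa$. Then there is a forcing extension $V[G]$ with the following properties.
\begin{enumerate}
\item Each $\kappa\in\A$ is the least $\delta_\kappa$-strongly compact cardinal, and is exactly $\delta_\kappa$-strongly compact.
\item Each strongly compact cardinal of $V[G]$ is strongly compact in $V$, and is either a limit point of $\A$ or greater than $\sup\A$.
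\item If $V$ satisfies $\gch$, then so does $V[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V$ satisfies $\gch$, call a forcing \emph{$\alpha$-admissible} when it is ${<}\alpha$-directed closed and forces $\gch$. Otherwise, let the term mean just ${<}\alpha$-directed closed.

For $\kappa\in\A$, fix a Laver function $\ell_\kappa$, and let $\eta_\kappa$ be the least inaccessible cardinal above $\sup(\A\cap\kappa)$. Then $\eta_\kappa^+<\delta_\kappa$, and the intervals $I_\kappa=(\delta_\kappa,\kappa]$ are pairwise disjoint. Call $\alpha\in I_\kappa$ \emph{active} if it is inaccessible and $\ell_\kappa''\alpha\subseteq V_\alpha$. Let $\PP$ be the Easton support iteration that is trivial except at active stages, and whose iterand at an active $\alpha\in I_\kappa$ is
\begin{itemize}
\item[(a)] $\RR(\kappa,\delta_\kappa)$, if $\alpha=\kappa$;
\item[(b)] $\dot\QQ$, if $\alpha<\kappa$ and $\ell_\kappa(\alpha)=\langle\dot\QQ,\mu\rangle$, where $\mu$ is an ordinal and $\PP_\alpha$ forces that $\dot\QQ$ is $\alpha$-admissible;
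\item[(c)] $\RR(\alpha,\eta_\kappa)$, otherwise.
\end{itemize}
The forcings in (a) and (c) are computed in $V^{\PP_\alpha}$. Let $G\subseteq\PP$ be generic. The first lemma is routine bookkeeping, and the second is Laver's argument.

\begin{lemma}\label{book}
Let $\kappa\in\A$, and let $\alpha\in I_\kappa$ be active.
\begin{enumerate}
\item In $V[G_\alpha]$, the cardinals $\alpha$ and $\eta_\kappa$ are inaccessible and $\delta_\kappa$ is measurable.
\item If $\alpha'$ is the next active stage, then $|\PP_{\alpha+1}|<\alpha'$ and every $\PP_\gamma/G_{\alpha+1}$ is ${<}\alpha'$-strategically closed.
\item Every $\PP_\gamma/G_{\kappa+1}$ is ${<}\kappa$-directed closed.
\item If $V$ satisfies $\gch$, then every $\PP_\gamma$ forces $\gch$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction along the iteration. If $\theta$ is active, or is an inaccessible cardinal outside all the intervals, then the names used below $\theta$ lie in $V_\theta$. So $|\PP_\beta|<\theta$ for all $\beta<\theta$. Now (2) and (3) follow from Lemma \ref{closure} and Fact \ref{easton}(1), since $\kappa<\eta_\mu<\delta_\mu$ for all $\mu\in\A$ above $\kappa$.

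The forcing below $I_\kappa$ has size less than $\eta_\kappa$, and the rest adds no subsets of $\delta_\kappa$. This gives (1) for $\eta_\kappa$ and $\delta_\kappa$. For each $\tau<\alpha$, by (2), all $\tau$-sequences of ordinals in $V[G_\alpha]$ lie in a single extension of $V$ by a forcing of size less than $\alpha$. This gives (1) for $\alpha$.

Every iterand preserves $\gch$, so in (4) we may assume that $\gamma$ is a limit of active stages. By (2), $\gamma$ remains a strong limit cardinal and $\gch$ holds below it. If $\gamma$ is regular in $V$, then $|\PP_\gamma|=\gamma$, and counting names finishes the proof. Otherwise $|\PP_\gamma|\leq\gamma^+$, which gives $\gch$ above $\gamma$. Also, all functions from $\cof^V(\gamma)$ to $\gamma$ lie in one $V[G_\beta]$ with $\beta<\gamma$, so $2^\gamma=\gamma^{\cof^V(\gamma)}=\gamma^+$.
\end{proof}

If $\A$ is a proper class, Lemma \ref{book}(2) shows in the usual way that $V[G]\models\zfc$, and that each rank initial segment of $V[G]$ is that of $V[G_\gamma]$ for all large $\gamma$. If $\A$ is a set, then $V[G]=V[G_\gamma]$ for all large $\gamma$. In either case, clause (3) of the theorem follows.

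\begin{lemma}\label{laver}
Let $\kappa\in\A$. Over $V[G_\kappa]$, every $\kappa$-admissible forcing $\QQ$ forces that $\kappa$ is strongly compact.
\end{lemma}

\begin{proof}
Choose a name $\dot\QQ$ for $\QQ$ that $\PP_\kappa$ forces to be $\kappa$-admissible, and let $g\subseteq\QQ$ be generic. Take any cardinal $\theta\geq\kappa$ with $\PP_\kappa*\dot\QQ\in H(\theta^+)$, and let $\mu=2^{2^\theta}$. Let $j:V\to M$ be as in Fact \ref{classical}(1), with $j(\ell_\kappa)(\kappa)=\langle\dot\QQ,\mu\rangle$.

The name $\dot\QQ$ is forced to be $\kappa$-admissible in $M$ as well. (For $\gch$, use the closure of $M$ below $\theta$, and count names from $\theta$ on.) So case (b) applies at stage $\kappa$ of $j(\PP_\kappa)$, and the next active stage is above $\mu$. Hence $j(\PP_\kappa)=\PP_\kappa*\dot\QQ*\dot\TT$, where $\TT*j(\dot\QQ)$ is ${<}\mu^+$-strategically closed in $M[G_\kappa][g]$. It is so in $V[G_\kappa][g]$ too, since there $M[G_\kappa][g]$ is closed under $\mu$-sequences.

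Force $H\subseteq\TT$ over $V[G_\kappa][g]$, and lift $j$ to $j:V[G_\kappa]\to M[G_\kappa][g][H]$. The set $j''g$ belongs to the target model, where it is directed and of size less than $j(\kappa)$. Force with $j(\QQ)$ below a lower bound of $j''g$, and lift $j$ to $V[G_\kappa][g]$. Then
\[
\{X\in\Pw(\Pw_\kappa(\theta))^{V[G_\kappa][g]}\mid j''\theta\in j(X)\}
\]
is a subset of a set of size at most $\mu$ in $V[G_\kappa][g]$. By strategic closure it belongs to that model, where it is a $\kappa$-complete fine ultrafilter.
\end{proof}

We now prove clause (1). Fix $\kappa\in\A$ and $\gamma>\kappa$. In $V[G_\kappa]$ we have $\PP_\gamma/G_\kappa=\RR(\kappa,\delta_\kappa)*\dot\QQ$, where $\dot\QQ$ is forced to be ${<}\kappa$-directed closed. The associated forcings $\Sb_\xi$, $\xi<\delta_\kappa$, are ${<}\kappa$-directed closed by Lemma \ref{twostep}(1). If $V$ satisfies $\gch$, they force $\gch$: below $\kappa$ by closure, and from $\kappa$ on by Lemmas \ref{twostep}(2) and \ref{book}(4). So they are $\kappa$-admissible. By Lemma \ref{laver} and Proposition \ref{keep}, $\kappa$ is $\delta_\kappa$-strongly compact in $V[G_\gamma]$. As $\gamma$ was arbitrary, this also holds in $V[G]$.

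Case (c) occurs unboundedly often below $\kappa$, as one sees by reflection from an embedding with $j(\ell_\kappa)(\kappa)=\emptyset$. By Lemmas \ref{kill} and \ref{book}(2), each such stage $\alpha\in I_\kappa$ is a regular cardinal of $V[G]$ with no $\eta_\kappa^+$-complete uniform ultrafilter. So no cardinal below $\kappa$ is $\eta_\kappa^+$-strongly compact, let alone $\delta_\kappa$-strongly compact. By the same lemmas, $\kappa$ has no $\delta_\kappa^+$-complete uniform ultrafilter. This proves (1).

For clause (2), let $\theta$ be strongly compact in $V[G]$. Then $\theta$ is Mahlo in $V$. There are three cases.

$\br$ $\sup(\A\cap\kappa)<\theta\leq\kappa$ for some $\kappa\in\A$. Since $\theta$ is Mahlo, $\theta>\eta_\kappa^+$. The proof of (1) then rules out both $\theta<\kappa$ and $\theta=\kappa$.

$\br$ $\theta>\sup\A$. Then $|\PP|<\theta$, and Fact \ref{classical}(2) applies.

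$\br$ $\theta$ is a limit point of $\A$. Then $\theta$ lies outside all the intervals, so by Fact \ref{easton}(1) it is already measurable in $V[G_\theta]$. By Fact \ref{easton}(2) and Lemma \ref{down}, it is measurable in $V$. By Fact \ref{classical}(3), it is strongly compact in $V$.
\end{proof}

Theorem \ref{main} answers Question \ref{q2}. The answer to Question \ref{q1} follows as in \cite{YY23}.

\begin{theorem}\label{least}
Let $\kappa$ be the supremum of supercompact cardinals $\kappa_0<\kappa_1<\cdots$. In some forcing extension, $\kappa$ is the least almost strongly compact cardinal. Having cofinality $\omega$, it is not strongly compact.
\end{theorem}

\begin{proof}
Put $\kappa_{-1}=\omega_1$, and choose measurable cardinals $\delta_n\in(\kappa_{n-1},\kappa_n)$. Work in the model $V[G]$ constructed above for $\A=\{\kappa_n\mid n<\omega\}$ and $\delta_{\kappa_n}=\delta_n$. The cardinal $\kappa=\sup_n\delta_n$ is $\delta_n$-strongly compact for all $n$, so it is almost strongly compact.

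Suppose that $\theta\in(\kappa_{n-1},\kappa_n]$ is almost strongly compact. Then $\theta<\kappa_n$, since $\kappa_n$ is not $\delta_n^+$-strongly compact. Take a stage $\alpha\in I_{\kappa_n}$ above $\theta$ at which case (c) occurs. It carries a $\kappa_{n-1}$-complete uniform ultrafilter, whose completeness must be a measurable cardinal in $[\kappa_{n-1},\eta_{\kappa_n}]$. But $\kappa_{n-1}$ is not measurable in $V[G]$, and no other member of this interval is Mahlo, even in $V$.
\end{proof}

\begin{corollary}
If the supercompact cardinals form a proper class without measurable limit points, then some forcing extension has unboundedly many almost strongly compact cardinals and no strongly compact cardinal.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to this class, with $\delta_\kappa$ the least measurable cardinal above $\sup(\A\cap\kappa)$. By (1), every limit point of $\A$ becomes almost strongly compact. By (2), no cardinal is strongly compact.
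\end{proof}

This completes the proof of the main results. The same iteration also handles finite overlaps.

\begin{theorem}\label{overlap}
Assume $\gch$. Let $\A$ be a class of supercompact cardinals, none of which is a limit point of $\A$. Let $\langle\delta_\kappa\mid\kappa\in\A\rangle$ be an increasing sequence of measurable cardinals with $\delta_\kappa<\kappa$. Suppose that $F_\kappa=\{\mu\in\A\mid\delta_\mu<\kappa\leq\mu\}$ is finite for every $\kappa\in\A$. Then in some forcing extension each $\kappa\in\A$ is exactly $\delta_\kappa$-strongly compact, and is the least $\delta_\kappa$-strongly compact cardinal if $\delta_\kappa>\sup(\A\cap\kappa)$. Clauses (2) and (3) of Theorem \ref{main} hold as well.
\end{theorem}

\begin{proof}
Make two changes in the iteration. Let $I_\kappa=(\rho_\kappa,\kappa]$, where $\rho_\kappa<\kappa$ is above $\eta_\kappa$ and above every $\delta_\mu<\kappa$. In case (a), force with $\RR(\kappa^+,\delta_\kappa)$, which still destroys the $\delta_\kappa^+$-strong compactness of $\kappa$. Only two points of the previous proof need a new argument.

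First, each $\delta=\delta_\mu$ remains measurable. The stages from $\delta$ on add no subsets of $\delta$, so we check this in $V[G_\delta]$. If $\delta\in\A$, use Lemma \ref{laver}. If $\delta$ is neither a member nor a limit point of $\A$, use Fact \ref{classical}(2). If $\delta$ is a limit point of $\A$, let $j:V\to M$ be the ultrapower by a normal measure on $\delta$. Stage $\delta$ of $j(\PP_\delta)$ is trivial, so in $M[G_\delta]$ Even has a strategy for plays of length $\delta^+$ in $j(\PP_\delta)/G_\delta$. In $V[G_\delta]$, the model $M[G_\delta]$ is closed under $\delta$-sequences and contains only $|j(\delta^+)|=\delta^+$ dense subsets of this quotient. Meeting them one at a time gives a generic filter in $V[G_\delta]$, and so $j$ lifts there.

Second, each $\kappa\in\A$ is $\delta_\kappa$-strongly compact. List $F_\kappa$ as $\kappa=\mu_0<\dots<\mu_k$, and let $\gamma>\mu_k$. Then
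\[
\PP_\gamma/G_\kappa=\RR_0*\dot\QQ_0*\dots*\dot\RR_k*\dot\QQ_k,
\]
where $\RR_i=\RR(\mu_i^+,\delta_{\mu_i})$, and $\QQ_i$ is ${<}\kappa$-directed closed and ${<}\mu_i^+$-strategically closed. For $i=k,\dots,0$ in turn, replace the current final segment beginning with $\RR_i$ by one of its associated forcings $\Sb_\xi$, $\xi<\delta_{\mu_i}$. The new segment is ${<}\kappa$-directed closed. It is also ${<}\mu_i^+$-strategically closed, since $\CC_\xi$ is ${<}\mu_i^+$-closed and hence adds no new plays of the relevant games. So it forces $\gch$, by Lemma \ref{twostep}(2). Whichever indices are chosen, we end with a $\kappa$-admissible forcing, to which Lemma \ref{laver} applies. Now undo the replacements by $k+1$ applications of Proposition \ref{keep} with $\delta'=\delta_\kappa$.
\end{proof}

\section{open problems}\label{sec5}

Theorems 4.6 and 4.7 of \cite{YY23} are stated without a finiteness assumption. The forcing used there adds, for each $\kappa$, a Suslin tree of height at least $\kappa$ with a $\delta_\kappa$-ascent path. Infinitely many such trees have an effect below the first of the cardinals $\kappa$.

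\begin{proposition}\label{obstruction}
Let $\delta$ be the supremum of infinite regular cardinals $\delta_0<\delta_1<\cdots$, and assume $2^\delta=\delta^+$. Let $\kappa>\delta$ be $\omega_1$-strongly compact. Suppose that for each $n$ there are a regular $\lambda_n\geq\kappa$ and a $\lambda_n$-Aronszajn tree with a $\delta_n$-ascent path. Then $\square_\delta$ fails.
\end{proposition}

\begin{proof}
By a result of Lambie-Hanson and Rinot (see \cite[Fact 4.3]{RYY24}), such a tree ensures that every uniform ultrafilter on $\lambda_n$ projects to a uniform ultrafilter on $\delta_n$. Let $U$ be a countably complete fine ultrafilter on $\Pw_\kappa(\sup_n\lambda_n)$. It projects to a uniform ultrafilter on each $\lambda_n$, and hence, by some map $f_n$, to one on $\delta_n$. Let $D$ be the image of $U$ under $x\mapsto\langle f_n(x)\mid n<\omega\rangle$. No set in $D$ has size less than $\delta$, so by countable completeness none has size $\delta$. Since $|\prod_n\delta_n|=\delta^+$, we obtain a countably complete uniform ultrafilter on $\delta^+$.

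Let $j$ be its ultrapower map. If $S\subseteq\delta^+$ is a stationary set of ordinals of cofinality $\omega$, then $j''S$ is stationary in $\sup j''\delta^+<j(\delta^+)$. By elementarity, every such $S$ reflects. This is incompatible with $\square_\delta$.
\end{proof}

Under $\gch$, one can force $\square_\delta$ while keeping the $\delta_n$ measurable and keeping all supercompact cardinals above $\delta$. It then holds in every further extension that preserves $\delta$ and $\delta^+$. So the tree construction cannot handle arbitrary measurable cardinals $\delta_n$ below the first supercompact cardinal. We do not know whether another construction can.

\begin{question}
Let $\delta_0<\delta_1<\cdots$ be measurable cardinals with supremum $\delta$. Is it consistent with $\gch$ and $\square_\delta$ that there are cardinals $\delta<\kappa_0<\kappa_1<\cdots$ such that each $\kappa_n$ is exactly $\delta_n$-strongly compact?
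\end{question}

\begin{thebibliography}{RYY24}

\bibitem[Apt98]{Apt98}
A.~W. Apter, \emph{Laver indestructibility and the class of compact cardinals}, J. Symbolic Logic \textbf{63} (1998), 149--157.

\bibitem[BM14a]{BM14a}
J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.

\bibitem[BM14b]{BM14b}
J.~Bagaria and M.~Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symbolic Logic \textbf{79} (2014), 266--278.

\bibitem[Cum10]{Cum10}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[Git20]{Git20}
M.~Gitik, \emph{On $\sigma$-complete uniform ultrafilters}, preprint, 2020.

\bibitem[Gol20]{Gol20}
G.~Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$}, arXiv:2007.04812.

\bibitem[Jec03]{Jec03}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

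\bibitem[Kun78]{Kun78}
K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem[Lav78]{Lav78}
R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem[Men74]{Men74}
T.~K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic \textbf{7} (1974/75), 327--359.

\bibitem[RYY24]{RYY24}
A.~Rinot, Z.~You and J.~Yuan, \emph{Ketonen's question and other cardinal sins}, arXiv:2408.01547, version of November 2025.

\bibitem[She83]{She83}
M.~Sheard, \emph{Indecomposable ultrafilters over small large cardinals}, J. Symbolic Logic \textbf{48} (1983), 1000--1007.

\bibitem[YY23]{YY23}
Z.~You and J.~Yuan, \emph{How far is almost strong compactness from strong compactness}, arXiv:2302.13171.

\end{thebibliography}
\end{document}
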